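\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\ha}{\hat\alpha}

\title{Limit laws and Berry--Esseen bounds\\ for minimum distance threshold selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum distance selection procedure (MDSP) of Clauset, Shalizi and Newman chooses the threshold for the Hill estimator by minimizing a Kolmogorov--Smirnov distance. For iid Pareto data, Drees, Jan\ss en, Resnick and Wang found its limit law under an unproved uniqueness hypothesis. They conjectured a second limit law for Pareto tails that end in a kink of the quantile function. We remove the hypothesis, prove the conjecture, and show that in both models the distribution function of the estimator converges at the rate $n^{-1/2}$, up to a power of $\log n$. We also find the limit law for jumps, for cusps, for arbitrarily smooth transitions and for a class of oscillating ones. The H\"older exponent $1/2$ is critical. In the Pareto case the limit law has tails of logarithmic order $-z^{2/3}$, so it has no exponential moment.
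\end{abstract}

\noindent\textbf{Key words.} Power laws, threshold selection, Hill estimator, Berry--Esseen bound, anti-concentration.

\noindent\textbf{AMS subject classifications.} 62G32, 62E20, 60G15, 60F05.

\section{Introduction}

Data that follow a power law usually do so only above some threshold, and the threshold has to be chosen before the exponent can be estimated. A widely used automatic rule is due to Clauset, Shalizi and Newman \cite{CSN}. It uses the same observations to choose the threshold and to estimate the exponent. The normal approximation for a fixed threshold therefore cannot be used for error bars. One needs the law of the estimator after selection, and one needs to know how fast that law is approached.

\subsection{Minimum distance selection procedure (MDSP)}

Let $X_{(1)}\ge\dots\ge X_{(n)}$ be the ordered values of $n$ iid positive observations with cdf $F$. For $2\le k\le n$, the Hill estimator \cite{Hill} and its Kolmogorov--Smirnov distance are
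\[
\ha_{n,k}=\Big(\frac1{k-1}\sum_{j<k}\log\frac{X_{(j)}}{X_{(k)}}\Big)^{-1},\qquad
D_k=\sup_{y\ge1}\Big|\frac1{k-1}\sum_{j<k}1\{X_{(j)}>yX_{(k)}\}-y^{-\ha_{n,k}}\Big|.
\]
The MDSP takes the smallest minimizer $k_n^*$ of $D_k$, skipping ranks with $\ha_{n,k}=\infty$. We consider two standardized errors,
\begin{equation}\label{eq:errors}
Y_n=n^{1/2}(\ha_{n,k_n^*}/\alpha-1),\qquad Y_n'=n^{1/2}(1-\alpha/\ha_{n,k_n^*}).
\end{equation}
The second is the one that enters confidence intervals.

Drees, Jan\ss en, Resnick and Wang \cite{DJRW} approximated $D_k$ for Pareto data by the supremum of a Gaussian field. Their Corollary~2.2 gives the limit law of $(k_n^*/n,Y_n)$, provided that this supremum has a unique point of minimum. For a Pareto tail that ends in a kink they approximated $D_k$ as well, and stated the resulting limit law as a conjecture \cite[(3.3)]{DJRW}. Bhattacharya, Chen, van der Hofstad and Zwart \cite{BCHZ} proved consistency for regularly varying tails with continuous $F$ and $F^\leftarrow$, and pointed out that the uniqueness hypothesis was unproved. Recently Wang \cite{Wang} proved uniqueness and a joint limit law for the integer degrees of preferential attachment and Norros--Reittu graphs. There the selected rank is $o(n)$, and the limit criterion is a different one, with a drift caused by the integer spacing. We know of no earlier rate of convergence in distribution for the MDSP.

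\subsection{Summary}

We prove the following.
\begin{itemize}
\item The limit law for Pareto data holds unconditionally, with an error of order $n^{-1/2}$ up to logarithms (Theorem~\ref{th:Par}). The exponent $1/2$ cannot be improved for both statistics in \eqref{eq:errors}.
\item This limit law has tails heavier than any exponential, and we find their logarithmic order (Theorem~\ref{th:tails}).
\item The conjecture of \cite{DJRW} is true, with the same rate (Theorem~\ref{th:kink}).
\item A kink is not needed for a limit law. Theorem~\ref{th:general} gives the limit for departures from the Pareto tail of every power order, and for many irregular ones.
\end{itemize}

The rates rest on Proposition~\ref{pr:stab}: the $\eps$-minimizers of the limit criterion form a set whose expected truncated diameter is of order $\eps$, up to logarithms. Standard uniqueness results \cite{KP,Cox} do not apply directly, since the criterion is neither Gaussian nor smooth. The anti-concentration bounds of \cite{BFS} concern differences of maxima, and those of \cite{PT} for min--max statistics grow with the size of the index set. We use the classical device of cutting Wiener space into lines in Cameron--Martin directions (see \cite{DLS}), with directions adapted to the criterion. The Gaussian approximation itself follows \cite{DJRW}.

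Section~\ref{sec:Par} treats Pareto data and Section~\ref{sec:dev} treats deviations below a threshold. The proofs are in the appendix.

\section{The Pareto case}\label{sec:Par}

In this section
\begin{equation}\label{eq:Par}
1-F(x)=c_0x^{-\alpha},\qquad x\ge c_0^{1/\alpha}.
\end{equation}
Let $W$ be a standard Brownian motion. For $0\le s\le1$ and $0<t\le1$ put
\[
b(t)=\frac1t\int_0^t\frac{W(x)}x\,dx-\frac{W(t)}t,\qquad
Z(s,t)=\frac{W(st)-sW(t)}t+b(t)\,s\log s,
\]
and $\cD(t)=\sup_s|Z(s,t)|$. The field $Z$ is that of \cite[Theorem 2.1]{DJRW}. At the rank $k\approx nt$, the variable $\cD(t)$ approximates $n^{1/2}D_k$ and $b(t)$ approximates the standardized error of the Hill estimator.

\begin{theorem}\label{th:Par}
Almost surely $\cD$ has a unique point of minimum $T\in(0,1]$. Let $\Lambda=b(T)$. Under \eqref{eq:Par} there are constants $c,C>0$ such that the following holds for all large $n$.
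\begin{enumerate}
\item[(i)] For $Y=Y_n$ and for $Y=Y_n'$,
\[
\sup_{z\in\R}\big|P\{Y\le z\}-P\{\Lambda\le z\}\big|\le n^{-1/2}(\log n)^C .
\]
\item[(ii)] The sample and $W$ can be coupled so that, for both choices of $Y$,
\[
E\big[(|k_n^*/n-T|+|Y-\Lambda|)\wedge1\big]\le n^{-1/2}(\log n)^C .
\]
\item[(iii)] The larger of the two distances in (i) is at least $cn^{-1/2}$.
\end{enumerate}
\end{theorem}

In particular, $(k_n^*/n,Y_n)\to(T,\Lambda)$ weakly. The interval with endpoints $\ha_{n,k_n^*}(1\pm n^{-1/2}q)$, proposed in \cite{DJRW} with $q$ a quantile of $\Lambda$, covers $\alpha$ exactly when $|Y_n'|\le q$. By (i), its coverage error is $O(n^{-1/2}(\log n)^C)$.

The simulations in \cite{DJRW} show that $\Lambda$ has heavier tails than a normal variable. The next result makes this precise.

\begin{theorem}\label{th:tails}
There are constants $c,C>0$ such that, for all small $t>0$ and all large $z$,
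\[
\e^{-Ct^{-1/2}}\le P\{T\le t\}\le \e^{-ct^{-1/2}},\qquad
\e^{-Cz^{2/3}}\le P\{|\Lambda|>z\}\le \e^{-cz^{2/3}}.
\]
\end{theorem}

Thus $\Lambda$ has moments of all orders but no exponential moment. In the proof of the lower bound, an error of size $z$ arises because the MDSP keeps only a fraction of order $z^{-4/3}$ of the sample.

\section{Deviations from the Pareto model}\label{sec:dev}

Now let $F$ be a cdf on $(0,\infty)$ with
\begin{equation}\label{eq:break}
F^\leftarrow(1-t)=(t/c_0)^{-1/\alpha}(1+H(t)),\qquad H(t)=0\quad\text{for }t<t_0,
\end{equation}
where $t_0\in(0,1)$ is the largest number with this property. Atoms and gaps below the threshold are allowed.

When the threshold passes the break point, the Hill estimator acquires a bias. If $v$ denotes the standardized bias, then $v\phi(s)$ is added to $Z(s,1)$, where $\phi(s)=s(1+\log s)$. Accordingly, let
\[
\cD(t,v)=\sup_{0\le s\le1}|Z(s,t)+v\phi(s)|,\qquad
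(t,v)\in\Theta:=\big((0,1]\times\{0\}\big)\cup\big(\{1\}\times\R\big).
\]
Here $t$ is measured in units of $t_0$. Note that $\cD(1,v)\ge|v|$, as one sees by taking $s=1$.

The observations just below the break point contribute a misfit of their own. In the limit it becomes a penalty $\pi(v)\in[0,\infty]$, and the criterion is
\[
\cD_\pi(t,v)=\cD(t,v)\vee\pi(v).
\]
We need two families of penalties. The first is
\[
\pi_\theta(v)=(1+\theta)v^++(1+1/\theta)v^-,\qquad 0\le\theta\le\infty,
\]
with $0\cdot\infty=0$. So $\pi_0$ simply restricts $v$ to $[0,\infty)$, and $\pi_\infty$ restricts it to $(-\infty,0]$. For the second, let $\Gamma_1<\Gamma_2<\dots$ be the points of a unit Poisson process independent of $W$. For $0<\gamma\le\infty$ let
\[
\varpi_\gamma(v)=|v|\quad\text{if }v\in\{0,-\gamma\Gamma_1^{1/2},-\gamma\Gamma_2^{1/2},\dots\},\qquad \varpi_\gamma(v)=\infty\quad\text{otherwise.}
\]
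So $\varpi_\infty$ forces $v=0$. By Lemma~\ref{le:uniq}, for each of these penalties $\cD_\pi$ has almost surely a unique point of minimum $(T_\pi,V_\pi)$. Put $\Lambda_\pi=b(T_\pi)+V_\pi$.

\begin{theorem}\label{th:kink}
Assume \eqref{eq:break}, where $H$ is Lipschitz near $t_0$ and has a right derivative $h_0\ne0$ at $t_0$. Let $\pi=\pi_0$ if $h_0>0$ and $\pi=\pi_\infty$ if $h_0<0$. Then (i)--(iii) of Theorem~\ref{th:Par} hold with $(t_0T_\pi,t_0^{-1/2}\Lambda_\pi)$ in place of $(T,\Lambda)$, and with constants depending on $F$.
\end{theorem}

The assumptions of \cite[Theorem 3.1]{DJRW} imply those of Theorem~\ref{th:kink}. By Brownian scaling, the pair $(T^*,V^*)$ of that paper corresponds to $(t_0T_\pi,t_0^{-1/2}V_\pi)$. Hence the theorem proves the conjecture \cite[(3.3)]{DJRW}, including the uniqueness of $V^*$.

For other transitions, let $H_\pm(t)=\sup_{u\le t}(\pm H(u))$. These functions are nonnegative, and for $t>t_0$ they do not both vanish.

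\begin{theorem}\label{th:general}
Under \eqref{eq:break}, $n/k_n^*$ and $Y_n$ are stochastically bounded, and $k_n^*/n\le t_0+o_P(1)$. Moreover,
\[
(k_n^*/n,Y_n)\longrightarrow(t_0T_\pi,\,t_0^{-1/2}\Lambda_\pi)\quad\text{weakly}
\]
in each of the following cases, where the limits are taken as $t\downarrow t_0$.
\begin{enumerate}
\item[(a)] $H_-(t)/H_+(t)\to\theta\in[0,\infty)$. Then $\pi=\pi_\theta$.
\item[(b)] $H_+(t)/H_-(t)\to0$, and $H_-(u')-H_-(u)=o((u'-u)^{1/2})$ as $u<u'$ both tend to $t_0$. Then $\pi=\pi_\infty$.
\item[(c)] $H(t)/(t-t_0)^{1/2}\to-\gamma$ with $\gamma\in(0,\infty]$. Then $\pi=\varpi_{\alpha\gamma\sqrt{t_0}}$.
\end{enumerate}
\end{theorem}

For continuous $F$ and $F^\leftarrow$, the bound $k_n^*/n\le t_0+o_P(1)$ is due to \cite{BCHZ}.

\begin{remark}
Every $H$ that is nonnegative near $t_0$ falls under (a) with $\theta=0$, without any regularity assumption. For $H(t)=-\gamma(t-t_0)^p$ to the right of $t_0$ there are three regimes.
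\begin{itemize}
\item If $p<1/2$, which includes jumps, the limit is the rescaled Pareto limit.
\item If $p=1/2$, single observations below the break point remain visible as Poisson points.
\item If $p>1/2$, the limit is that of a kink, whatever $\gamma$ and $p$ are.
\end{itemize}
In particular, the smooth model $H(t)=-(t-t_0)^2$ simulated in \cite{DJRW} has the same limit law as the piecewise Pareto model simulated there. The late detection of the smooth break observed in that paper is a finite sample effect.
\end{remark}

\section{Conclusions}

For Pareto tails that end at the boundary of the support or in a kink, the MDSP has the limit laws proposed in \cite{DJRW}. Up to logarithms, they are approached at the classical Berry--Esseen rate. For Lipschitz transitions of one sign, only that sign affects the limit.

Some questions remain. We have not determined the smallest power of $\log n$ in Theorem~\ref{th:Par}, and the lower bound concerns the two statistics \eqref{eq:errors} together rather than each one. The conditions of Theorem~\ref{th:general} are sufficient, and we do not claim that they are necessary.

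\appendix
\section{Proofs}

The constants $c,C>0$ may change from line to line. We write $\ell=\log n$, except in Proposition~\ref{pr:stab}, where $\eps$ plays the role of $1/n$ and $\ell=\log(1/\eps)$. The notation $a\lesssim a'$, or $a=O^*(a')$, means $|a|\le C\ell^Ca'$. An event holds \emph{with overwhelming probability} (wop) if its complement has probability $O(\e^{-p\ell})$ for every $p$. We take $n$ large and $\eps$ small.

\subsection{The limit criterion}

For $x\in[0,1]$ put
\[
R(x,t)=W(x)-xW(t)/t+b(t)\,x\log(x/t).
\]
Then $R(0,t)=R(t,t)=0$, and on $\Theta$
\[
S(t,v):=t\cD(t,v)=\sup_{x\le t}|R(x,t)+v\phi(x)|.
\]
We write $S(t)=S(t,0)$. The function $b(t)+W(t)/t$ has derivative $-b(t)/t$. This gives the first of the identities
\begin{align}
R(x,t')-R(x,t)&=t\phi(x/t)\big(b(t')-b(t)\big)+x\int_t^{t'}\frac{b(y)-b(t')}y\,dy,\label{eq:incr}\\
R(x,t)&=x\big(b(t)-b(x)\big)+x\int_x^t\frac{b(y)-b(t)}y\,dy,\label{eq:Rb}
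\end{align}
and the second follows from $R(x,x)=0$.

A covariance computation shows that $tb(t)=\int_0^t(\log(t/y)-1)\,dW(y)$ is a Brownian motion; this is the transformation of Jeulin and Yor \cite{JY}. Hence $b$ is a Brownian motion evaluated at time $1/t$, with Cameron--Martin norm $\|g\|^2=g(1)^2+\int_0^1y^2g'(y)^2dy$. By \eqref{eq:Rb}, $\cD(\cdot,\cdot)$ depends only on the increments of $b$, and these are independent of $b(1)$.

We shall use three elementary facts.
\begin{enumerate}
\item[(F1)] Let $h$ be Lipschitz, zero near $0$ and on $[\tau,1]$, with $\int_0^1h(x)\,dx/x=0$. Replacing $W$ by $W+\lambda h$ adds $\lambda h(x)$ to $R(x,t)$ for all $t\ge\tau$.
\item[(F2)] If $g\ne0$ is a Cameron--Martin direction of a centered Gaussian process, the process is the sum of $\xi g$, with $\xi\sim N(0,\|g\|^{-2})$, and a process independent of $\xi$.
\item[(F3)] For $a,\mu\ge0$ and $q>0$, $P\{W(u)\ge-a-\mu u\text{ for all }u\le q\}\le a(q^{-1/2}+2\mu)$. This follows from the formula for the passage time of Brownian motion with drift. The bound also holds for $b(\tau\pm u)-b(\tau)$, whose clock runs at speed at least $1$.
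\end{enumerate}

Let $\underline S(t)=\inf_{a,a'\in\R}\sup_{x\le t}|W(x)-ax-a'x\log x|$. It is nondecreasing, and $S(t,v)\ge\underline S(t)$.

\begin{lemma}\label{le:small}
For all $y,M>0$ and $t,\delta\in(0,1]$,
\[
P\{\underline S(t)\le y\sqrt t\}\le C\e^{-c/y^2},\qquad
P\Big\{\inf_{t\le\delta}\cD(t)\le M\Big\}\le C\e^{-c/(M^2\delta)}.
\]
\end{lemma}

\begin{proof}
By scaling take $t=1$, and let $d=\lfloor1/(16y^2)\rfloor$, which we may assume large. The increments of $d^{1/2}W$ over the grid of mesh $1/d$ form a standard normal vector in $\R^d$. If $\underline S(1)\le y$, its squared distance from a fixed plane is at most $4d^2y^2\le d/4$. That squared distance is $\chi^2_{d-2}$ distributed, which gives the first bound.

If $\cD(t)\le M$ for some $t\in[2^{-j-1}\delta,2^{-j}\delta]$, then $\underline S(2^{-j-1}\delta)\le M2^{-j}\delta$. Summing the first bound over $j\ge0$ gives the second.
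\end{proof}

\begin{lemma}\label{le:uniq}
For $\pi=\pi_\theta$ and $\pi=\varpi_\gamma$, the function $\cD_\pi$ has almost surely a unique point of minimum on $\Theta$.
\end{lemma}

\begin{proof}
The function is lower semicontinuous. By Lemma~\ref{le:small} it is positive and tends to $\infty$ as $t\to0$, and it also tends to $\infty$ as $|v|\to\infty$. So the minimum is attained.

\emph{Uniqueness of $t$.} Condition on $\pi$. Fix rationals $0<\tau_1<\tau_2<1$ and let
\[
f(W)=\inf_{t\le\tau_1}\cD_\pi-\inf_{t\ge\tau_2}\cD_\pi .
\]
Suppose that the minimum is attained both at some $t_1\le\tau_1$ and at a point with $t\ge\tau_2$. Then $f(W)=0$. The two sets $\{x\le t_1:R(x,t_1)=\pm S(t_1)\}$ are disjoint compact subsets of $(0,t_1)$. Choose a Lipschitz function $h$ with compact support in $(0,t_1)$ such that $|h|\le1$, $h=\mp1$ near these sets, and $\int h(x)\,dx/x=0$. The last condition can be met because $dx/x$ has infinite mass near $0$.

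By (F1), for small $\lambda>0$, adding $\lambda h$ to $W$ lowers $\cD(t_1)$ by exactly $\lambda/t_1$. It lowers the values of $\cD_\pi$ with $t\ge\tau_2$ by at most $\lambda/\tau_2$. Hence $f(W+\lambda h)\le-\lambda(1/\tau_1-1/\tau_2)$. For $t\ge t_1$, the map $W\mapsto R(x,t)$ is bounded on the Cameron--Martin space, uniformly in $(x,t)$. So we still have $f(W+\lambda h)<0$ for all small $\lambda>0$ if $h$ is replaced by a close enough member of a fixed countable dense set.

For fixed $h$, consider the paths with $f(W)=0$ and $f(W+\lambda h)<0$ for all small $\lambda>0$. They meet each line of direction $h$ in a countable set, so they form a null set by (F2). Taking the union over $h,\tau_1,\tau_2$ shows that $t$ is unique.

\emph{Uniqueness of $v$.} Suppose that the convex function $\cD(1,\cdot)$ is constant on an interval with midpoint $v$. A maximizer $s$ of $|Z(s,1)+v\phi(s)|$ must then satisfy $\phi(s)=0$, so $s=1/\e$. But then $W$ plus a smooth function has a local extremum at $1/\e$, and the law of the iterated logarithm at $1/\e$ excludes this. So almost surely $\cD(1,\cdot)$ takes each value at most twice.

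It follows that the convex function $\cD_{\pi_\theta}(1,\cdot)$ is constant on no interval on which it is finite, so its minimizer is unique. The convex function $\cD(1,v)\vee|v|=\cD(1,v)$ takes distinct values at $0$ and at the points $-\gamma\Gamma_j^{1/2}$, because these points are independent of $W$ and have joint densities. This settles $\varpi_\gamma$.
\end{proof}

\subsection{Stability of the minimizer}

Let $A$ be one of the sets $\{0\}$, $[0,\infty)$, $(-\infty,0]$, and let $\Theta_A=\{(t,v)\in\Theta:v\in A\}$. Let $\cM$ be the set of points of $\Theta_A$ at which $\cD$ exceeds its minimum over $\Theta_A$ by at most $\eps$. Let $\Delta_\eps$ be the diameter of $\{(t,b(t)+v):(t,v)\in\cM\}$ in the maximum norm.

\begin{proposition}\label{pr:stab}
$E[\Delta_\eps\wedge1]\lesssim\eps$.
\end{proposition}

\begin{proof}
Let $t_*=\ell^{-8}$. We use Lemma~\ref{le:small}, the identity \eqref{eq:incr}, and the fact that wop the Brownian motions $W(t)$ and $tb(t)$ vary by at most $\ell\sqrt u$ on each interval of length $u\ge\eps$. They show that there is a fixed power $K\ge\ell/t_*$ of $\ell$ for which the following event $\cG$ holds wop. First, $\cD(t)>\cD(1)+1$ for all $t\le t_*$. Second, for all $t,t'\in[t_*/10,1]$ and $x,x'\in[0,1]$, with $u=|t-t'|\vee\eps$,
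\begin{gather}
\underline S(t)\ge1/K,\qquad \cD(t)+|b(t)|\le K,\label{G1}\\
|b(t)-b(t')|\le K\sqrt u,\qquad |R(x,t)-R(x',t')|\le K\sqrt{u\vee|x-x'|},\label{G2}\\
\big|R(x,t')-R(x,t)-t\phi(x/t)(b(t')-b(t))\big|\le Ku^{3/2}.\label{G3}
\end{gather}
Put $\eta=K^{-6}$. On $\cG$, for these $t$,
\begin{equation}\label{G4}
|R(x,t)|\le2K^{-2}<S(t)\qquad\text{if }x\le4\eta\text{ or }|x-t|\le4\eta .
\end{equation}

We consider triples $(r,\sigma,\tau)$ in which $r\in[\eps,\eta]$ has the form $2^i\eps$, $\sigma\in[\eps,1]$ has the form $2^{-i}$, and $\tau\in[t_*,1]$ has the form $1-ir$, each with its own integer $i\ge0$. Write $I=[\tau-\eta,(\tau+\eta)\wedge1]$ and define three events.
\begin{itemize}
\item[$\cA$:] $\cM$ contains a point with $t\in[\tau-r,\tau]$ and, if $r>\eps$, also a point with $t\ge\tau+r$.
\item[$\cB(L)$:] For one of the two signs, $\pm(b(y)-b(\tau/\e))\le L(\sqrt\sigma+|y-\tau/\e|)$ whenever $|y-\tau/\e|\le\eta$.
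\item[$\cC$:] There are $t^*\in[\tau-r,\tau]$ and $y\in[1/K,2K]$ with $S(t)-S(t^*)\ge y(t-t^*)-r$ for all $t\in I$.
\end{itemize}
Step 1 bounds $\Delta_\eps$ in terms of $\cA$ and $\cB$. Step 2 bounds the probability of $\cC$, which says that the criterion, after a tilt, is nearly minimal near $\tau$. Step 3 shows that $\cA$ is less likely than $\cC$ by a factor $\eps/r$.

\medskip\noindent\emph{Step 1. There is a deterministic $L\lesssim1$ such that, on $\cG$, some triple satisfies $\Delta_\eps\wedge1\lesssim r/\sigma$ and $\cA\cap\cB(L)$ occurs for it.}

Let $t_1$ and $t_2$ be the smallest and largest time coordinates in $\cM$. Take the largest admissible $r$ with $2r\le t_2-t_1$, or $r=\eps$ if there is none. Choose $\tau$ with $t_1\in(\tau-r,\tau]$. Then $\cA$ occurs. By \eqref{G2}, $\cB(K)$ occurs whenever $\sigma\ge\eta$. If $t_2-t_1\ge4r$, then $r>\eta/2$ and we can take $\sigma=1$.

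So assume $t_2-t_1<4r$. The set $\Theta'=\{(t,v)\in\Theta_A:t_1\le t\le t_2\}$ is connected, and it contains points with $v\ne0$ only if $t_2=1$. Put
\[
\chi(z)=\sup_{x\le t_2}|R(x,t_2)+zt_2\phi(x/t_2)|,\qquad z(t,v)=b(t)+v-b(t_2).
\]
By \eqref{G3} and \eqref{G4}, $|S(t,v)-\chi(z(t,v))|\le r$ on $\Theta'$. Let $m\le K$ be the minimum of $\cD$ over $\Theta_A$. Then $S\ge t_2m-4Kr$ on $\Theta'$ and $S\le t_2m+\eps$ on $\cM$.

Let $z_-\le z_+$ be the extreme values of $z(t,v)$ on $\cM$. They are at most $4K$ in modulus. Their midpoint $z_0$ is attained on $\Theta'$, so $\chi(z_\pm)-\chi(z_0)\le7Kr$. Let $x^*$ attain the supremum $\chi(z_0)$. Evaluating at $x^*$ gives
\[
\max_\pm\chi(z_\pm)\ge\chi(z_0)+\tfrac12t_2|\phi(x^*/t_2)|(z_+-z_-).
\]
Since $\chi(z_0)\ge\underline S(t_2)\ge1/K$, \eqref{G2} implies $1/x^*\lesssim1$. Also $|\phi(s)|\ge s|s-1/\e|$ on $(0,1]$. Hence $|x^*-t_2/\e|\,(z_+-z_-)\lesssim r$. Let $\sigma$ be the smallest admissible value that is at least $r\vee|x^*-\tau/\e|$. As $|\tau-t_2|\le4r$, we obtain $\Delta_\eps\wedge1\lesssim r/\sigma$.

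It remains to check $\cB(L)$ when $\sigma<\eta$. By \eqref{eq:Rb}, for $|y-\tau/\e|\le\eta$ we have
\[
R(y,t_2)+z_0t_2\phi(y/t_2)=y\big(Q(y)-b(y)\big),
\]
where $Q$ has Lipschitz constant $\lesssim1$. So, for one sign, $\pm(b(y)-Q(y))\le\chi(z_0)/y$, with equality at $y=x^*$. This gives $\pm(b(y)-b(x^*))\le L_0|y-x^*|$ with $L_0\lesssim1$. By \eqref{G2}, $\cB(K+L_0)$ occurs.

\medskip\noindent\emph{Step 2. For every triple,}
\begin{equation}\label{eq:step2}
P(\cB(L+1))\lesssim\sigma,\qquad P(\cG\cap\cB(L+1)\cap\cC)\lesssim\frac{\sigma r}{1-\tau+r}.
\end{equation}

The first bound follows from (F3), applied on both sides of $\tau/\e$. Let $q=\eta\wedge(1-\tau)$. If $q\le K^{11}r$, the first bound implies the second, so assume $q>K^{11}r$. Put
\[
\beta(u)=b(\tau+u)-b(\tau),\qquad \psi(z)=\sup_{x\le\tau-2\eta}|R(x,\tau)+z\tau\phi(x/\tau)|,
\]
and let $\psi'$ be the right derivative of the convex function $\psi$. On $\cG$, \eqref{G3} and \eqref{G4} give
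\[
|S(\tau+u)-\psi(\beta(u))|\le K^{-2}(|u|\vee\eps)\qquad\text{for }\tau+u\in I.
\]
On $\cG\cap\cC$ let $z^*=\beta(t^*-\tau)$, so that $|z^*|\le K\sqrt r$. For $K^2r\le u\le q$ we then have
\begin{equation}\label{eq:two}
\psi(\beta(u))-\psi(z^*)\ge\frac u{2K},\qquad \psi(\beta(-u))-\psi(z^*)\ge-3Ku .
\end{equation}
The first inequality shows that $\beta(u)-z^*$ has constant sign on $[K^2r,q]$. By the symmetry $W\mapsto-W$ it suffices to treat the positive sign. Using \eqref{G2} for $u\le K^2r$, we see that the event
\[
E_+=\{\beta(u)\ge-K^2\sqrt r\text{ for all }0\le u\le q\}
\]
occurs. By (F3), $P(E_+)\lesssim\sqrt{r/q}$.

Let $w_i=2^{-i}\sqrt q/(4K^2)$ for $0\le i\le i_0$, where $i_0$ is the last index with $w_i\ge K^3\sqrt r$. Let $w$ be one of these numbers and take $u=16K^4w^2$ in the first inequality of \eqref{eq:two}. Since $0<\beta(u)-z^*\le2K\sqrt u$ and $\beta(u)\le K\sqrt u$, convexity yields $\psi'(4K^3w)\ge w$. There are now two possibilities.

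If $\psi'(-w)<w$, the event
\[
E_0(w)=\{\psi'(-w)<w\le\psi'(4K^3w)\}
\]
occurs. If $\psi'(-w)\ge w$, then $\psi$ has slope at least $w$ on $[-w,\infty)$. This half-line contains $z^*$, and it contains $\beta(-u)$ for $u\le w^2/K^2$. The second inequality of \eqref{eq:two} then shows that
\[
E_-(w)=\{\beta(-u)\ge-K^2\sqrt r-3Ku/w\text{ for all }0\le u\le w^2/K^2\}
\]
occurs. By (F3), $P(E_-(w))\lesssim\sqrt r/w$. Going through $i=0,\dots,i_0$, we find that one of the events
\begin{equation}\label{eq:list}
E_-(w_0),\qquad E_0(w_{i_0}),\qquad E_-(w_i)\cap E_0(w_{i-1})\quad(1\le i\le i_0)
\end{equation}
occurs.

To estimate $E_0(w)$, choose $g$ with $g=0$ on $(0,\tau-2\eta]$, $g=1$ on $[\tau-\eta,1]$, $\int_0^\tau g(y)\,dy/y=0$ and $|g'|\lesssim1$. Write $b=b^\perp+\xi g$ as in (F2). The density of $\xi$ is $\lesssim1$. By \eqref{eq:Rb}, the term $\xi g$ contributes $\xi\tau\phi(x/\tau)$ to $R(x,\tau)$ for $x\le\tau-2\eta$. Hence $\psi(z)=\psi^\perp(z+\xi)$, where $\psi^\perp$ is a convex function determined by $b^\perp$. Given $b^\perp$, the event $E_0(w)$ confines $\xi$ to an interval of length $(4K^3+1)w$. Thus $P(E_0(w)\mid b^\perp)\lesssim w$.

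The events $\cB(L+1)$, $E_-(w)$ and $E_+$ depend on the increments of $b$ over three non-overlapping intervals, on each of which $g$ is constant. So they are independent and determined by $b^\perp$. Summing over \eqref{eq:list}, we bound the second probability in \eqref{eq:step2} by
\[
O^*\Big(\sigma\sqrt{r/q}\,\big(\sqrt{r/q}+(i_0+1)\sqrt r\big)\Big)=O^*(\sigma r/q).
\]
This proves \eqref{eq:step2}, because $1-\tau+r\lesssim q$.

\medskip\noindent\emph{Step 3. For every triple,}
\begin{equation}\label{eq:step3}
P(\cA\cap\cB(L))\lesssim\frac{\sigma\eps}{1-\tau+r}.
\end{equation}

The right side is at least $\eps^2/2$, so we may neglect exceptional events whose complements hold wop. Let $r=\eps$. If $\tau=1$, use the first bound in \eqref{eq:step2}. If $\tau<1$, then $\cG\cap\cA\subset\cC$, with $y=\cD(t^*)$, and we use the second.

Now let $r>\eps$. We may assume $\tau+r\le1$, since $\cA$ is empty otherwise. Let $x_i$ be the multiples of $\eta$ in $[2\eta,\tau-2\eta]$. Take iid standard normal variables $\zeta_i$, independent of $W$, and put
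\[
\Xi_i=R(x_i,\tau)+K^{-3}\zeta_i .
\]
Let $h_1$ be the linear interpolation of the values $\operatorname{sign}\Xi_i$ at $x_i$ and $0$ at all other multiples of $\eta$. Let $h_2$ be the trapezoid function that equals $1$ on $[\eta^2/2,\eta/2]$ and $0$ outside $[\eta^2/4,\eta]$. Then
\[
\Big|\int h_1\frac{dx}x\Big|\le\log\frac1\eta\le\int h_2\frac{dx}x .
\]
So there is $a\in[-1,1]$ for which $h=h_1-ah_2$ satisfies $\int h\,dx/x=0$. The function $h$ depends only on $\Xi$, vanishes on $[\tau-\eta,1]$, and has $|h|\le1$ and $|h'|\lesssim1$. A superscript $\lambda$ will refer to the path $W+\lambda h$.

Let $\cG'=\cG\cap\{\max_i|\zeta_i|\le K\}$, which holds wop. On $\cG'$, let $t\in I$ and let $x$ maximize $|R(\cdot,t)|$ on $[0,t]$. By \eqref{G4}, $x\in[4\eta,\tau-3\eta]$. By \eqref{G2}, the values $\Xi_i$ at the two neighboring nodes are within $2K^{-2}$ of $R(x,t)$. Hence $h(x)=\operatorname{sign}R(x,t)$. Together with (F1) and $|h|\le1$, this gives
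\begin{equation}\label{eq:tilt}
S^\lambda(t)=S(t)+\lambda\qquad(t\in I,\ \lambda\ge0).
\end{equation}
For $t\ge\tau+r$, (F1) shows that $\lambda\mapsto\cD^\lambda(t,v)$ is Lipschitz with constant $1/(\tau+r)$. Therefore
\[
\min_{\tau-r\le t\le\tau}\cD^\lambda-\min_{t\ge\tau+r}\cD^\lambda,
\]
with minima over $\Theta_A$, increases in $\lambda\ge0$ at a rate of at least $1/\tau-1/(\tau+r)\ge r$. When $\cA^\lambda$ occurs, this difference has modulus at most $\eps$. So on $\cG'$ the set of $\lambda\ge0$ for which $\cA^\lambda$ occurs has measure at most $2\eps/r$.

Let $\lambda_0$ be a sufficiently small fixed power of $1/\ell$, and let $0\le\lambda\le\lambda_0$. On $\cG'$, the event $\cA^\lambda$ implies $\cC$, by \eqref{eq:tilt} with $y=(S(t^*)+\lambda)/t^*$. Near $\tau/\e$, the shift changes $b$ by a function with Lipschitz constant at most $1$, so $\cB^\lambda(L)$ implies $\cB(L+1)$. By Fubini's theorem and \eqref{eq:step2},
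\begin{equation}\label{eq:fubini}
\int_0^{\lambda_0}P(\cA^\lambda\cap\cB^\lambda(L))\,d\lambda
\le\frac{2\eps}rP(\cG\cap\cB(L+1)\cap\cC)+P(\cG'^c)\lesssim\frac{\sigma\eps}{1-\tau+r}.
\end{equation}

It remains to remove the shift. Moving $(W,\zeta)$ in the direction $\mathbf h=(h,(-K^3h(x_i))_i)$ leaves $\Xi$ unchanged, by (F1). Given $\Xi$, the pair $(W,\zeta)$ is Gaussian, and $\mathbf h$ is a fixed Cameron--Martin direction with $\|\mathbf h\|\lesssim1$. The shift by $\lambda\mathbf h$ therefore has conditional density $\exp(\lambda\|\mathbf h\|\nu-\lambda^2\|\mathbf h\|^2/2)$, where $\nu$ is standard normal. We may assume $\lambda_0\|\mathbf h\|\le1/\ell$. The density is then at least $\e^{-2}$ on $\{\nu\ge-\ell\}$, so
\[
P(\cA\cap\cB(L))\le\e^2P(\cA^\lambda\cap\cB^\lambda(L))+\e^{-\ell^2/2}.
\]
Averaging over $\lambda\in[0,\lambda_0]$ and using \eqref{eq:fubini} proves \eqref{eq:step3}.

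\medskip\noindent\emph{Conclusion.} By Steps 1 and 3,
\[
E[\Delta_\eps\wedge1]\lesssim P(\cG^c)+\eps\sum_{r,\sigma}\sum_\tau\frac r{1-\tau+r}.
\]
There are $O(\ell^2)$ pairs $(r,\sigma)$, and each inner sum is $O(\ell)$.
\end{proof}

\subsection{Gaussian approximation}

We treat \eqref{eq:Par} as the case $t_0=1$ of \eqref{eq:break}. Write $X_{(j)}=F^\leftarrow(1-U_j)$, where $U_1<\dots<U_n$ are uniform order statistics, and let $N=\#\{j:U_j<t_0\}$. Wop $N=nt_0+O^*(\sqrt n)$. Put
\[
Y_{n,k}=\sqrt N(\ha_{n,k}/\alpha-1),\qquad g_j=\alpha\log(X_{(j)}/X_{(N)})+\log(j/N).
\]
For $k\ge N$ put
\[
v_k=\sqrt N g_k,\qquad w_k=\max_{N\le j\le k}|v_k-v_j|,\qquad \kappa_k=k/N-1.
\]
Since $v_N=0$, we have $|v_j|\le2w_k$ for $N\le j\le k$.

\begin{lemma}\label{le:coupling}
For suitable versions of the sample there is a Brownian motion $W$, independent of $(N,U_N,\dots,U_n)$, such that for each fixed $C_0$ the following statements hold wop.
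\begin{enumerate}
\item[(i)] For $N^{1/3}\le k\le N$, \ $|\sqrt ND_k-\cD(k/N)|+|Y_{n,k}-b(k/N)|\lesssim\sqrt N/k$.
\item[(ii)] For all $k\ge N$ with $w_k\le\ell^{C_0}$,
\[
|\sqrt ND_k-(\cD(1,v_k)\vee w_k)|+|Y_{n,k}-b(1)-v_k|
\le C\kappa_k\big(w_k+\|W\|_\infty+|b(1)|\big)+O^*(N^{-1/2}).
\]
\item[(iii)] $N/k_n^*\lesssim1$, and $w_{k_n^*}\lesssim1$ if $k_n^*\ge N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_{j,k}=(X_{(j)}/X_{(k)})^{-\ha_{n,k}}$. Whether or not there are ties,
\[
D_k=\max_{j<k}\max\Big(p_{j,k}-\frac{j-1}{k-1},\ \frac j{k-1}-p_{j,k}\Big).
\]
So $D_k\ge1/(2k)$, and $D_k$ is within $1/k$ of $\max_{j\le k}|p_{j,k}-j/k|$. Moreover,
\begin{equation}\label{eq:exact}
\frac\alpha{\ha_{n,k}}=\frac1{k-1}\sum_{j<k}\Big(\log\frac kj+g_j-g_k\Big),\qquad
p_{j,k}=\Big(\frac jk\,\e^{g_k-g_j}\Big)^{\ha_{n,k}/\alpha}.
\end{equation}

Let $\Sigma_j$ be partial sums of iid standard exponential variables. Given $(N,U_N,\dots,U_n)$, the vector $(U_j/U_N)_{j\le N}$ is distributed as $(\Sigma_j/\Sigma_N)_{j\le N}$. So we may take the two vectors equal, with $(\Sigma_j)$ independent of $(N,U_N,\dots,U_n)$. By \cite{KMT} there is a Brownian motion $\tilde W$ with
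\[
P\Big\{\max_{j\le n}|\Sigma_j-j-\tilde W(j)|>C\log n+x\Big\}\le C\e^{-cx}\qquad(x>0).
\]
We take $(\Sigma,\tilde W)$ independent of $(N,U_N,\dots,U_n)$ and put $W(x)=N^{-1/2}\tilde W(Nx)$.

(i) Wop $|\tilde W(j)|\le\ell\sqrt j$, and
\[
\log(\Sigma_j/j)=\tilde W(j)/j+O^*(1/j)\qquad(j\le n).
\]
For $j\ge\ell^5$ this is a Taylor expansion. For smaller $j$ it follows from $\e^{-\ell^2}\le\Sigma_j\le\ell^6$. For $j\le N$ we have $g_j=\log(\Sigma_N/N)-\log(\Sigma_j/j)$; in particular $g_j=O^*(j^{-1/2})$.

Let $t=k/N$ and $s=j/k$. We have $(k-1)^{-1}\sum_{j<k}\log(k/j)=1+O^*(1/k)$. By the Brownian modulus of continuity, wop $\sum_{j<k}W(j/N)/j=\int_0^tW(x)\,dx/x+O^*(N^{-1/2})$. So \eqref{eq:exact} yields
\[
\alpha/\ha_{n,k}=1-N^{-1/2}b(t)+O^*(1/k).
\]
Here $N^{-1/2}b(t)=O^*(k^{-1/2})$, and the claim for $Y_{n,k}$ follows. Next,
\begin{equation}\label{eq:ratio}
\Sigma_j/\Sigma_k=s+N^{-1/2}\big(W(st)-sW(t)\big)/t+O^*(1/k).
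\end{equation}
We also have
\begin{equation}\label{eq:taylor}
u^{1+a}=u+au\log u+O(a^2)\qquad(0\le u\le1,\ |a|\le1/2),
\end{equation}
and $u\log u$ has modulus of continuity $O(\delta\log(\e/\delta))$. Since $p_{j,k}=(\Sigma_j/\Sigma_k)^{\ha_{n,k}/\alpha}$, we get $p_{j,k}-s=N^{-1/2}Z(s,t)+O^*(1/k)$. Passing from the grid to all $s\in[0,1]$ changes the maximum of $|Z(s,t)|$ by $O^*(\sqrt N/k)$. This proves (i).

(ii) The case $k=N$ of the above gives $\sum_{j<N}g_j=-\sqrt N\,b(1)+O^*(1)$. Hence, by \eqref{eq:exact},
\[
\sqrt N(\alpha/\ha_{n,k}-1)=-(N/k)b(1)-v_k+O(\kappa_kw_k)+O^*(N^{-1/2}).
\]
This proves the claim for $Y_{n,k}$. Let $j\le N$ and $s=j/N$. Then $(j/k)\e^{g_k-g_j}=(\Sigma_j/\Sigma_N)(N/k)\e^{g_k}$, so \eqref{eq:ratio} and \eqref{eq:taylor} give
\[
\sqrt N\Big(p_{j,k}-\frac jk\Big)=\frac Nk\big(W(s)-sW(1)\big)+\frac jkv_k+Y_{n,k}\frac jk\log\frac jk+O^*(N^{-1/2}).
\]
Up to the stated error this equals $Z(s,1)+v_k\phi(s)$. For $N\le j\le k$ we get in the same way
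\[
\sqrt N\Big(p_{j,k}-\frac jk\Big)=\frac jk(v_k-v_j)+Y_{n,k}\frac jk\log\frac jk+O^*(N^{-1/2}),
\]
which equals $v_k-v_j$ up to the stated error. Taking the maximum over $j$ proves (ii).

(iii) Write $k=k_n^*$. By (i), wop $\sqrt ND_k\le\sqrt ND_N\le\ell^2$. Since $D_k\ge1/(2k)$, this forces $k\ge\sqrt N/(2\ell^2)$. If $k\le N$, then (i) gives $\cD(k/N)\lesssim1$, and Lemma~\ref{le:small} gives $N/k\lesssim1$ wop.

If $k\ge N$, then $j/k$ is bounded away from $0$ for $N/2\le j\le k$. For these $j$, \eqref{eq:exact} gives
\[
(\ha_{n,k}/\alpha)\big(\log(j/k)+g_k-g_j\big)=\log(j/k)+O^*(N^{-1/2}).
\]
Subtracting the cases $j=N$ and $j=\lceil N/2\rceil$ yields $\ha_{n,k}/\alpha=1+O^*(N^{-1/2})$. Substituting this back gives $w_k\lesssim1$.
\end{proof}

With $G=\alpha\log(1+H)$ we have, for $k\ge N$,
\begin{equation}\label{eq:vk}
v_k=\sqrt N\,G(U_k)+\rho_k,\qquad \rho_k=\sqrt N\log\frac{kU_N}{NU_k}.
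\end{equation}
Standard tail bounds for beta distributions show that, wop,
\begin{equation}\label{eq:spacings}
|U_j-U_i-(j-i)/n|\le\ell^2\sqrt{j-i}/n\qquad(0\le i<j\le n),
\end{equation}
where $U_0=0$.

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems \ref{th:Par} and \ref{th:kink}]
In the Pareto case let $A=\{0\}$ and $\pi=\varpi_\infty$. In the case of a kink let $A$ be the closed half-line from $0$ that contains $h_0$. In both cases, minimizing $\cD_\pi$ is the same as minimizing $\cD$ over $\Theta_A$. The minimizer is unique by Lemma~\ref{le:uniq}; call it $(T_\pi,V_\pi)$, and call the minimum $m$.

We first describe $v_k$ at a kink. Let $\varsigma=\operatorname{sign}h_0$ and $i=k-N$. By \eqref{eq:spacings}, wop $\rho_k=O^*(\sqrt{i/n})$. Hence \eqref{eq:vk} and the assumptions on $H$ give, for a small $\delta>0$ and $0\le i\le\delta n$,
\[
\varsigma v_k\ge n^{-1/2}\big(ci-O^*(\sqrt i)\big),\qquad |v_{k+1}-v_k|\lesssim n^{-1/2}.
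\]
It follows that $\varsigma v_k\ge-O^*(n^{-1/2})$ in this range. It also follows, for any $k\ge N$, that $w_k\lesssim1$ implies $\kappa_k\lesssim n^{-1/2}$. So for such $k$ the error in Lemma~\ref{le:coupling}(ii) is $O^*(n^{-1/2})$.

Attach to $k_n^*$ a point $(t,v)\in\Theta_A$ as follows. If $k_n^*\le N$, take $(k_n^*/N,0)$. Otherwise take $t=1$, and let $v$ be the point of $A$ nearest to $v_{k_n^*}$. By Lemma~\ref{le:coupling}, wop
\begin{equation}\label{eq:attach}
\cD(t,v)\le\sqrt ND_{k_n^*}+O^*(n^{-1/2}),\qquad
|k_n^*/N-t|+|Y_{n,k_n^*}-b(t)-v|\lesssim n^{-1/2}.
\end{equation}

Conversely, wop some $k$ satisfies $\sqrt ND_k\le m+O^*(n^{-1/2})$. If $V_\pi=0$, take $k=\lceil NT_\pi\rceil$. Since $1/T_\pi\lesssim1$ by Lemma~\ref{le:small}, the claim follows from Lemma~\ref{le:coupling}(i) and the Brownian modulus of continuity. If $V_\pi\ne0$, note that $|V_\pi|\le m\lesssim1$, and take the first $k\ge N$ with $\varsigma v_k\ge|V_\pi|$. Then $v_k=V_\pi+O^*(n^{-1/2})$ and $w_k=|V_\pi|+O^*(n^{-1/2})$. The claim follows from Lemma~\ref{le:coupling}(ii), because $\cD(1,V_\pi)\ge|V_\pi|$.

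So with $\eps=n^{-1/2}\ell^C$ for a large $C$, the point $(t,v)$ lies in $\cM$ wop. Wop we also have $Y_{n,k_n^*}\lesssim1$ and $N/n=t_0+O^*(n^{-1/2})$. Thus, for $Y=Y_n$ and for $Y=Y_n'$, \eqref{eq:attach} shows that wop
\[
|k_n^*/(nt_0)-T_\pi|\le\Delta_\eps+\eps,\qquad |t_0^{1/2}Y-\Lambda_\pi|\le\Delta_\eps+\eps .
\]
Proposition~\ref{pr:stab} now gives (ii).

The pair $(\Delta_\eps,\Lambda_\pi-b(1))$ is a function of the increments of $b$. So it is independent of the standard normal variable $b(1)$, whose density is below $1/2$. Therefore
\begin{align*}
|P\{t_0^{1/2}Y\le z\}-P\{\Lambda_\pi\le z\}|&\le P\{|\Lambda_\pi-z|\le\Delta_\eps+\eps\}+O(1/n)\\
&\le E[(\Delta_\eps+\eps)\wedge1]+O(1/n),
\end{align*}
and (i) follows.

The same independence shows that $\Lambda_\pi$ has a continuous, strictly positive density. The events $\{Y_n\le1\}$ and $\{Y_n'\le1/(1+n^{-1/2})\}$ coincide, while the limit cdf differs by at least $cn^{-1/2}$ at these two arguments. This proves (iii).
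\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tails}]
Let $M$ be large and $\delta=M^{-4}$. As $\cD(1)$ is the supremum of a bounded Gaussian process, Lemma~\ref{le:small} gives
\[
P\{T\le\delta\}\le P\{\cD(1)>M\}+P\Big\{\inf_{t\le\delta}\cD(t)\le M\Big\}\le C\e^{-cM^2}.
\]
Also $P\{\sup_{t\ge\delta}|b(t)|>M^3\}\le2\e^{-M^6\delta/2}=2\e^{-M^2/2}$. This proves the upper bounds. For the lower bounds it suffices to show that
\begin{equation}\label{eq:lower}
P\{T\le2\delta,\ \Lambda>M^3\}\ge\e^{-CM^2}.
\end{equation}

The Gaussian correlation inequality \cite{Royen} states that, under a centered Gaussian law, the probability of an intersection of closed symmetric convex sets is at least the product of their probabilities. We apply it to the events
\[
\Big\{\sup_{x\le2^j\delta}|W(x)|\le\tfrac12M\delta(2^j+2^{j/4})\Big\},\qquad j\in\mathbb Z.
\]
Since $P\{\sup_{x\le1}|W(x)|\le y\}\ge\e^{-C/y^2}$ for all $y>0$, their intersection has probability at least $\e^{-C/(M^2\delta)}=\e^{-CM^2}$. On it, $|W(x)|\le M(x+\delta^{3/4}x^{1/4})$ for all $x$. So for an absolute constant $C_1$, the symmetric set of paths $b$ given by
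\[
\mathcal E=\big\{\cD(t)+|b(t)|\le C_1M(1+(\delta/t)^{3/4})\text{ for all }t\in(0,1]\big\}
\]
has probability at least $\e^{-CM^2}$. Now let
\[
g(t)=\frac{4M^3\delta}{t\vee\delta}+50C_1M\log\frac1{t\vee\delta}.
\]
Then $\|g\|^2\le CM^2$. By the Cameron--Martin formula and symmetry,
\[
P\{b-g\in\mathcal E\}\ge\e^{-\|g\|^2/2}P(\mathcal E)\ge\e^{-CM^2}.
\]

By \eqref{eq:Rb}, the function $g$ contributes $s\int_{st}^t(1+\log(st/y))g'(y)\,dy$ to $Z(s,t)$. This vanishes for $t\le\delta$. For $t\ge2\delta$ and $s=1/2$, its modulus is at least $25C_1M(1-\log2)\log2\ge5C_1M$. So on $\{b-g\in\mathcal E\}$ we have $\cD(\delta)\le2C_1M$, while $\cD(t)\ge3C_1M$ for $t\ge2\delta$. Hence $T\le2\delta$.

On the same event, $b(t)\ge2M^3-C_1M(1+M^{3/4})>M^3$ for $\delta/M\le t\le2\delta$. Finally, Lemma~\ref{le:small} gives
\[
P\{T<\delta/M,\ \cD(T)\le2C_1M\}\le C\e^{-cM^3},
\]
which is negligible. This proves \eqref{eq:lower}.
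\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
The function $G$ is right-continuous and has at most countably many jumps. By the maximality of $t_0$, there are continuity points $u>t_0$, arbitrarily close to $t_0$, with $G(u)\ne0$. At such a point $N^{-1/2}v_{\lceil nu\rceil}\to G(u)$ in probability. Hence there is a sequence $\delta_n\downarrow0$ such that, with $k_n=\lceil N(1+\delta_n)\rceil$,
\begin{equation}\label{eq:cut}
P\{w_k>n^{1/4}\text{ for all }k\ge k_n\}\to1 .
\end{equation}
By Lemma~\ref{le:coupling}(iii), $k_n^*<k_n$ with probability tending to $1$.

For $N\le k\le k_n$ we have $\kappa_k\to0$ uniformly. Since $\sqrt ND_{k_n^*}\le\cD(1)+o_P(1)$, Lemma~\ref{le:coupling}(ii) gives $w_{k_n^*}=O_P(1)$ on $\{k_n^*\ge N\}$. On the complement, Lemmas~\ref{le:coupling}(i) and~\ref{le:small} give $N/k_n^*=O_P(1)$. In both cases $Y_n=O_P(1)$, which proves the first assertion.

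For the limit law we verify two statements.
\begin{enumerate}
\item[(L)] For each $M$, every pair $(v_k,w_k)$ with $w_k\le M$ lies within $o_P(1)$ of the set $\{(v,w):w\ge\pi(v)\}$, uniformly in $k\ge N$.
\item[(U)] There is a random $k\ge N$ with $(v_k,w_k)-(V_\pi,\pi(V_\pi))\to0$ in probability.
\end{enumerate}
These suffice. Indeed, Lemma~\ref{le:coupling} and (U) give $\sqrt ND_{k_n^*}\le\min\cD_\pi+o_P(1)$; when $T_\pi<1$, use $k=\lceil NT_\pi\rceil$. By (L) there is then a point $(t,v)\in\Theta$ with
\[
\cD_\pi(t,v)\le\min\cD_\pi+o_P(1),\qquad k_n^*/N=t+o_P(1),\qquad Y_{n,k_n^*}=b(t)+v+o_P(1).
\]
The function $\cD_\pi$ has compact sublevel sets and a unique minimizer, and the law of $(W,\pi)$ does not depend on $n$. So $(t,v)-(T_\pi,V_\pi)\to0$ in probability, and the limit law follows.

By \eqref{eq:vk} and the asymptotic equicontinuity of the uniform quantile process,
\begin{equation}\label{eq:vG}
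v_k=\sqrt N\,G(U_k)+o_P(1)\qquad\text{uniformly for }N\le k\le k_n .
\end{equation}

\emph{Cases (a) and (b).} Since $F^\leftarrow$ is monotone,
\begin{equation}\label{eq:onesided}
G(u')-G(u)\le\log(u'/u)\quad(u<u'),\qquad v_{k+1}-v_k\le N^{-1/2}.
\end{equation}
In particular $H_+(t)\to0$ as $t\downarrow t_0$, and the assumptions give $H_-(t)\to0$ too. So $G_\pm(t)=\sup_{u\le t}(\pm G(u))$ satisfies $G_\pm=(\alpha+o(1))H_\pm$.

Let $m_k^\pm=\max_{N\le j\le k}(\pm v_j)$, so that $w_k=(m_k^+-v_k)\vee(v_k+m_k^-)$. For $U_{j-1}<u\le U_j$ and $j>N$, \eqref{eq:onesided} and \eqref{eq:spacings} give
\[
G(U_j)-O^*(1/n)\le G(u)\le G(U_{j-1})+O^*(1/n).
\]
With \eqref{eq:vG}, this shows $m_k^\pm=\sqrt N\,G_\pm(U_k)+o_P(1)$ uniformly for $N\le k\le k_n$. Put $\theta=\infty$ in case (b). For each $M$ we conclude that, uniformly in this range,
\begin{equation}\label{eq:mm}
\begin{aligned}
m_k^-&=\theta m_k^++o_P(1)&&\text{if }\theta<\infty\text{ and }m_k^+\le M,\\
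m_k^+&=m_k^-/\theta+o_P(1)&&\text{if }\theta>0\text{ and }m_k^-\le M.
\end{aligned}
\end{equation}

Suppose $w_k\le M$, so that $m_k^\pm\le2M$. If $v_k\ge0$, then $v_k\le m_k^+$. So \eqref{eq:mm} gives $w_k\ge(1+\theta)v_k-o_P(1)$ if $\theta<\infty$, and $v_k=o_P(1)$ if $\theta=\infty$. The case $v_k\le0$ is symmetric. This proves (L).

Since $W$ is independent of $(v_k)_{k\ge N}$, it suffices to prove (U) with $V_\pi$ replaced by a fixed $v$ such that $\pi(v)<\infty$. For $v=0$ take $k=N$. Otherwise let $k$ be the first index at which $v_k/v\ge1$. By \eqref{eq:cut} and \eqref{eq:mm}, $k\le k_n$ with probability tending to $1$. At this index $|v_k|$ equals $m_k^+$ or $m_k^-$, and $w_k=m_k^++m_k^-$. In view of \eqref{eq:mm}, we need only show that $v_k\to v$ in probability. There are three cases.
\begin{itemize}
\item If $v>0$, this follows from \eqref{eq:onesided}.
\item If $v<0$ and $0<\theta<\infty$, then $m_k^+=m_{k-1}^+$. So \eqref{eq:mm} gives $m_k^-=m_{k-1}^-+o_P(1)\le|v|+o_P(1)$.
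\item If $v<0$ and $\theta=\infty$, fix $a>|v|$. Let $u_n$ be the first point at which $\sqrt N\,G_-$ reaches $a$; it depends only on $N$. Given $N$, the points beyond $t_0$ are iid uniform, so the first $U_j\ge u_n$ satisfies $U_j-u_n=O_P(1/n)$. The H\"older condition in (b) gives $m_j^-\to a$. Hence $|v_k|\le a+o_P(1)$, and we let $a\downarrow|v|$.
\end{itemize}

\emph{Case (c).} The sequence $(n(U_{N+j}-t_0))_{j\ge1}$ converges in finite-dimensional distributions to $(\Gamma_j)_{j\ge1}$. We may couple the two, independently of $W$, so that their differences tend to $0$ in probability for each $j$.

If $\gamma=\infty$, then $|v_{N+1}|\to\infty$ in probability by \eqref{eq:vG}. So $\min_{k>N}w_k\to\infty$, and (L) and (U) hold with $k=N$. If $\gamma<\infty$, then \eqref{eq:vG} gives, for each $j$,
\[
v_{N+j}=-\alpha\gamma(t_0\Gamma_j)^{1/2}+o_P(1),\qquad w_{N+j}=|v_{N+j}|+o_P(1).
\]
Moreover, $w_k\ge|v_{N+j}|/2$ for $k\ge N+j$, and $\Gamma_j\to\infty$. So only a stochastically bounded number of indices have $w_k\le M$. This gives (L) and (U) with $\pi=\varpi_{\alpha\gamma\sqrt{t_0}}$.
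\end{proof}

\end{document}
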